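# Generators for representation rings of wreath products, by factoring a power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harman used Deligne categories to find explicit generators for the representation ring of $G\wr S_n$, settling a conjecture of Marin in type $B$. We give a short elementary proof. The generators are the coefficients of $P(1\pm mV)$, where $m$ is a monomial, $V$ is an irreducible representation of $G$, and $P$ is a visibly multiplicative map on power series. The theorem follows because every series with constant term $1$ is a product of such binomials and their inverses. The same argument covers Hopf algebras and tensor categories.

## 1. Introduction

We work over an algebraically closed field $K$ of characteristic zero. Let $G$ be a finite group and put $G_n=G\wr S_n=G^n\rtimes S_n$. We identify representations with their characters. Thus the representation ring $R(G_n)$ is a ring of functions under pointwise multiplication.

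If $V$ is a representation of $G$, then $G_k$ acts on the $k$-th tensor power $V^{\boxtimes k}$ by
$$(g_1,\dots,g_k;\sigma)\cdot\textstyle\bigotimes_i v_i=\bigotimes_i g_iv_{\sigma^{-1}(i)}.$$
For representations $M$ of $G_a$ and $N$ of $G_b$, write $M\circ N=\operatorname{Ind}_{G_a\times G_b}^{G_{a+b}}(M\boxtimes N)$. Let $\mathbf 1_a$ be the trivial representation of $G_a$. Fix $n\ge1$, and for $1\le k\le n$ put
$$X_k^{+}(V)=V^{\boxtimes k}\circ\mathbf 1_{n-k},\qquad X_k^{-}(V)=(V^{\boxtimes k}\otimes\operatorname{sgn})\circ\mathbf 1_{n-k}.$$

**Theorem 1** (Harman [H, Theorem 4.1]). *Choose a sign $\varepsilon_V=\pm1$ for each irreducible representation $V$ of $G$. Then the ring $R(G_n)$ is generated over $\mathbb Z$ by the representations*
$$X_k^{\varepsilon_V}(V),\qquad V\text{ irreducible},\quad 1\le k\le n.$$
*For $V=\mathbf 1$, the $X_k^+(\mathbf 1)$ may be replaced by the irreducible representations of $S_n$ with at most two rows, and the $X_k^-(\mathbf 1)$ by the hooks.*

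### Previous proofs

For trivial $G$, generation by hooks is due to Butler and Boorman (see [B], [T]). Marin [Mar] reproved it from Dvir's formula for Kronecker coefficients and conjectured the analogue in type $B$. Thibon [T] gives a short proof for trivial $G$ by a triangularity argument.

Harman [H] proved the general theorem. He filters the Grothendieck ring of Mori's wreath product Deligne category [Mo] and computes the associated graded ring with the Littlewood–Richardson rule. He then descends to $G_n$ using lifting and block theory at integer parameters [CO], [Mo]. He also reports an independent proof for abelian $G$ by Schlank and Stapleton, which I have not seen.

Ryba [R1] constructs the stable ring without Deligne categories, using Mackey theory and the stabilization of double cosets of Young subgroups. He determines its rational structure and expresses the simple classes in terms of Harman's generators. In [R2] he describes the integral ring and relates it to big Witt vectors.

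### What is new

The contribution is the proof. Both general approaches above decompose tensor products of induced representations and pass through a stable ring. The proof below **decomposes no tensor product of representations of $G_n$**. It uses no stable ring, no filtration of $R(G_n)$, no double cosets and no Littlewood–Richardson coefficients. It works over $\mathbb Z$, at the given $n$, for all choices of signs at once.

The individual ingredients are known.

- The map $P$ is a graded form of Atiyah's power operation [A]. Ryba's generating function [R1, Theorem 9.10], which he obtains from his structure theory, is a stable relative of formula (P4) below.
- Lemma 3 is a version of the factorization behind big Witt vectors. Applying a multiplicative map to such a factorization is how Reutenauer and Schützenberger [RS] expand the determinant of a sum.
- For trivial $G$, related product identities give explicit character formulas in [T] and [L].

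To my knowledge, it has not been observed that multiplicativity and factorization prove Theorem 1 directly.

### What is assumed

Besides basic character theory, we use two textbook facts about symmetric groups [Mac, I.5 and I.7]. Let $\eta_a$ be the trivial character of $S_a$, with $\eta_a=0$ for $a<0$.

- **(F1)** The irreducible characters are $\chi^\mu=\det(\eta_{\mu_i-i+j})$, where the determinant is expanded using $\circ$. Hence every character of a product of symmetric groups is an integer combination of characters induced from the trivial characters of Young subgroups.
- **(F2)** The character $\eta_k\circ\eta_{n-k}$ is a sum of irreducibles with at most two rows, and $\operatorname{sgn}_k\circ\,\eta_{n-k}$ is a sum of hooks.

Neither fact involves the multiplication of $R(S_n)$. The last sentence of Theorem 1 follows from its first assertion and (F2), so it remains to prove the first assertion.

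## 2. Proof of Theorem 1

Let $x=(x_1,\dots,x_r)$ be commuting variables, with $r$ arbitrary. For power series $f$ and $h$, write $f\equiv_d h$ if they agree in all total degrees $\le d$.

Let $w=(g_1,\dots,g_n;\sigma)\in G_n$. Each cycle $c=(i_1\,\cdots\,i_\ell)$ of $\sigma$, including each fixed point, has a length $|c|=\ell$ and a cycle product $g_c=g_{i_\ell}\cdots g_{i_1}$, defined up to conjugacy. For $f=\sum_\alpha f_\alpha x^\alpha\in R(G)[[x]]$, define
$$\boxed{\;P(f)(w)=\prod_{c}\Big(\sum_\alpha f_\alpha(g_c)\,x^{|c|\alpha}\Big).\;}$$
Thus $P(f)$ is a power series whose coefficients are functions on $G_n$.

**Lemma 2.** *Let $V,V_1,\dots,V_r$ be representations of $G$, let $m\neq1$ be a monomial, and let $\varepsilon=\pm1$. Then:*

- **(P1)** $P(1)=1$ *and* $P(fh)=P(f)P(h)$.
- **(P2)** *If $f\equiv_d h$, then $P(f)\equiv_d P(h)$.*
- **(P3)** $\displaystyle P(1+\varepsilon mV)=1+\sum_{k=1}^n(\varepsilon m)^k\,X_k^{\varepsilon}(V)$.
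- **(P4)** $\displaystyle P\Big(1+\sum_{i=1}^r x_iV_i\Big)=\sum_{|\alpha|\le n}x^\alpha\;V_1^{\boxtimes\alpha_1}\circ\cdots\circ V_r^{\boxtimes\alpha_r}\circ\mathbf 1_{n-|\alpha|}$.

*Proof.* As a function of $f$, each factor in the definition of $P$ is a ring homomorphism that does not lower degrees. This gives (P1) and (P2).

The map $v_1\otimes\cdots\otimes v_\ell\mapsto g_1v_\ell\otimes g_2v_1\otimes\cdots\otimes g_\ell v_{\ell-1}$ has trace $V(g_\ell\cdots g_1)$, as one sees in a basis. So the character of $V^{\boxtimes k}$ is $\prod_cV(g_c)$.

The cosets of $G_{\alpha_1}\times\cdots\times G_{\alpha_r}\times G_{n-|\alpha|}$ are the ordered set partitions $(B_1,\dots,B_r,B_0)$ of $\{1,\dots,n\}$ with the corresponding block sizes. The element $w$ fixes exactly those whose blocks are unions of cycles. The induced character in (P4) is therefore the sum, over these fixed partitions, of
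$$\prod_{i=1}^r\prod_{c\subseteq B_i}V_i(g_c).$$
That sum is the coefficient of $x^\alpha$ in $\prod_c\big(1+\sum_ix_i^{|c|}V_i(g_c)\big)$, which proves (P4).

The same count with one representation, together with $\operatorname{sgn}=\prod_c(-1)^{|c|-1}$, gives
$$1+\sum_{k=1}^n t^kX_k^\varepsilon(V)(w)=\prod_c\big(1+t^{|c|}\varepsilon^{|c|-1}V(g_c)\big).$$
Setting $t=\varepsilon m$ gives (P3). ∎

**Lemma 3.** *Let $f\in R(G)[[x]]$ have constant term $1$, and let $d\ge1$. Then $f\equiv_d h$, where $h$ is a finite product of series $(1+\varepsilon_VmV)^{\pm1}$ with $V$ irreducible and $m\ne1$ a monomial.*

*Proof.* Suppose that $f\equiv_{j-1}1$, which holds for $j=1$. The irreducibles span $R(G)$, so the part of $f$ of degree $j$ is a finite sum $\sum a_{m,V}\,\varepsilon_VmV$ with $a_{m,V}\in\mathbb Z$ and $\deg m=j$. Then
$$f\cdot\prod_{m,V}(1+\varepsilon_VmV)^{-a_{m,V}}\equiv_j1.$$
Replace $f$ by the left side and repeat, for $j=1,\dots,d$. Finally, move all the factors to the other side. ∎

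The last lemma is standard and purely additive. We include its proof for completeness.

**Lemma 4.** *The abelian group $R(G_n)$ is spanned by the representations $V_1^{\boxtimes\alpha_1}\circ\cdots\circ V_r^{\boxtimes\alpha_r}$, where $|\alpha|=n$ and the $V_i$ are irreducible, not necessarily distinct.*

*Proof.* Let $M$ be an irreducible representation of $G_n$. Its $G^n$-isotypic components are permuted transitively by $S_n$. One of them has type $L=U_1^{\boxtimes b_1}\boxtimes\cdots\boxtimes U_s^{\boxtimes b_s}$, with the $U_i$ distinct and irreducible. Its stabilizer is $H=G^n\rtimes S_b$, where $S_b=S_{b_1}\times\cdots\times S_{b_s}$.

Since $H$ already acts on $L$, this component is $L\otimes N$, where $N=\operatorname{Hom}_{G^n}(L,M)$ is a representation of $S_b$. Hence $M=\operatorname{Ind}_H^{G_n}(L\otimes N)$. By (F1), $N$ is an integer combination of representations $\operatorname{Ind}_Y^{S_b}\mathbf 1$ with $Y\subseteq S_b$ a Young subgroup. Each resulting term
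$$\operatorname{Ind}_H^{G_n}\big(L\otimes\operatorname{Ind}_Y^{S_b}\mathbf 1\big)=\operatorname{Ind}_{G^n\rtimes Y}^{G_n}L$$
has the required form. ∎

**Proof of Theorem 1.** Let $A\subseteq R(G_n)$ be the unital subring generated by the $X_k^{\varepsilon_V}(V)$. By (P3), each $P(1+\varepsilon_VmV)$ lies in $A[[x]]$ and has constant term $1$. Its inverse therefore also lies in $A[[x]]$.

By Lemma 3, (P1) and (P2), it follows that $P(f)\in A[[x]]$ for every $f$ with constant term $1$. Take $f=1+\sum x_iV_i$. By (P4), the ring $A$ contains all the representations in Lemma 4. Hence $A=R(G_n)$. ∎

## 3. Abelian groups and Marin's conjecture

Let $U$ be the $(n-1)$-dimensional reflection representation of $S_n$, inflated to $G_n$. For a one-dimensional character $\chi$ of $G$, let $W_\chi=\chi\circ\mathbf 1_{n-1}$.

**Corollary 5** ([H, Theorems 4.2 and 4.4]). *If $G$ is abelian, then $R(G_n)$ is generated by the exterior powers of $U$ and of the $W_\chi$ with $\chi\ne\mathbf 1$. In particular, the representation ring of the Coxeter group of type $B_n$ is generated by the exterior powers of $U$ and of its reflection representation.*

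*Proof.* The element $w$ acts on $W_\chi$ by a monomial matrix, so
$$\det(1-tw\mid W_\chi)=\prod_c\big(1-t^{|c|}\chi(g_c)\big)=P(1-t\chi)(w).$$
By (P3), $X_k^-(\chi)=\Lambda^kW_\chi$. Also $\Lambda^kW_{\mathbf 1}=\Lambda^kU+\Lambda^{k-1}U$. Now apply Theorem 1 with all signs negative. Type $B_n$ is the case $|G|=2$. ∎

**Example.** The proof is an algorithm. In type $B_n$ with $n\ge2$, let $\chi$ be the nontrivial character of $G$ and put $W=W_\chi$. Apply $P$ to the factorization $1+t\chi=(1-t^2)(1-t\chi)^{-1}$. The coefficient of $t^2$ gives
$$X_2^+(\chi)=W^2-\Lambda^2W-U-1.$$

## 4. Hopf algebras and tensor categories

Harman's argument also applies to wreath products of tensor categories. So does ours, once the character formula for $P$ is replaced by a construction with objects. This section is not needed for Theorem 1.

Let $\mathcal C$ be a $K$-linear abelian monoidal category with objects of finite length, finite-dimensional Hom spaces, a bilinear biexact tensor product and a simple unit $\mathbf 1$. We assume neither semisimplicity nor a braiding. An example is the category of finite-dimensional modules over a Hopf algebra.

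Let $\mathcal W_n(\mathcal C)$ be the category of $S_n$-equivariant objects in the external tensor power $\mathcal C^{\boxtimes n}$. We use the basic properties of $\mathcal C^{\boxtimes n}$ [EGNO, §§1.11 and 4.6]: the product $\boxtimes$ is exact in each variable, the simple objects are the external products of simple objects, and $\otimes$ is biexact and computed factor by factor. Define $\circ$ and $X_k^\pm(V)$ as before, by induction from Young subgroups.

**Theorem 6.** *Theorem 1 holds with $R(G_n)$ replaced by the Grothendieck ring $K_0(\mathcal W_n(\mathcal C))$, and with $V$ ranging over the simple objects of $\mathcal C$.*

*Proof.* Lemma 3 and the final argument of Section 2 do not use commutativity of the coefficient rings. The proof of Lemma 4 also carries over. Indeed, a simple object of $\mathcal W_n(\mathcal C)$ is semisimple in $\mathcal C^{\boxtimes n}$, because its socle there is nonzero and $S_n$-stable. It therefore suffices to construct a map
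$$P:K_0(\mathcal C)[[x]]\to K_0(\mathcal W_n(\mathcal C))[[x]]$$
satisfying (P1)–(P4). We adapt Atiyah's construction [A].

A *graded object* is a family $E=(E_\alpha^p)$ of objects, indexed by a weight $\alpha\in\mathbb N^r$ and a parity $p\in\mathbb Z/2$. Its class is
$$[E]=\sum_\alpha\big([E_\alpha^0]-[E_\alpha^1]\big)x^\alpha.$$
Every series in $K_0(\mathcal C)[[x]]$ is such a class. Let $S_n$ permute the factors of $E^{\boxtimes n}$, with a sign $-1$ whenever two odd factors cross. This makes $E^{\boxtimes n}$ a graded object of $\mathcal W_n(\mathcal C)$. Set
$$P([E])=[E^{\boxtimes n}].$$

*Well-definedness and (P2).* Two moves leave $[E^{\boxtimes n}]$ unchanged.

1. Replace $E$ by $F\oplus E/F$, where $F$ is a graded subobject. The product filtration on $E^{\boxtimes n}$ is $S_n$-stable, and its associated graded object is $(F\oplus E/F)^{\boxtimes n}$.
2. Replace $E$ by $E\oplus D$, where $D$ consists of an even and an odd copy of one object, in the same weight. Give $E\oplus D$ the differential that maps the even copy identically onto the odd copy and is zero elsewhere. The induced differential on $(E\oplus D)^{\boxtimes n}$ commutes with $S_n$. Its homology is $E^{\boxtimes n}$ by the Künneth formula, and passing to homology preserves the class.

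The terms of $[E^{\boxtimes n}]$ of degree $\le d$ involve only the finitely many $E_\alpha^p$ with $|\alpha|\le d$. If $[E]\equiv_d[E']$, then by Jordan–Hölder these parts of $E$ and $E'$ become isomorphic after finitely many moves. Hence $[E^{\boxtimes n}]\equiv_d[(E')^{\boxtimes n}]$. This proves both well-definedness and (P2).

*(P1).* Clearly $P(1)=1$. Let $E_i$ and $F_i$ be homogeneous components of $E$ and $F$, of parities $p_i$ and $q_i$. Multiply the canonical isomorphism
$$\boxtimes_i(E_i\otimes F_i)\cong(\boxtimes_iE_i)\otimes(\boxtimes_iF_i)$$
by $(-1)^{\sum_{i<j}q_ip_j}$. Together these maps give an isomorphism $(E\otimes F)^{\boxtimes n}\cong E^{\boxtimes n}\otimes F^{\boxtimes n}$. It commutes with the transposition of $i$ and $j=i+1$, because
$$(p_i+q_i)(p_j+q_j)+q_jp_i\equiv q_ip_j+p_ip_j+q_iq_j\pmod 2.$$
So it is $S_n$-equivariant, and $P$ is multiplicative.

*(P4).* Take $E=\mathbf 1\oplus V_1\oplus\cdots\oplus V_r$, all even, with $\mathbf 1$ in weight $0$ and $V_i$ in the weight of $x_i$. The summands of $E^{\boxtimes n}$ of weight $\alpha$ are permuted transitively by $S_n$, with stabilizer $S_{\alpha_1}\times\cdots\times S_{\alpha_r}\times S_{n-|\alpha|}$. Their sum is the induced object in (P4).

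*(P3).* Argue in the same way with $E=\mathbf 1\oplus V$, where $V$ has the weight of $m$ and is odd exactly when $\varepsilon=-1$. In the odd case, a summand with $k$ copies of $V$ has parity $k$, and the action of $S_k$ on it is twisted by $\operatorname{sgn}$. ∎

### Independence of $n$

The stable form of the theorem also follows. Let $\lambda$ assign a partition $\lambda(V)$ to each simple object $V$, with finite total size $|\lambda|$. For $n\ge|\lambda|+\lambda(\mathbf 1)_1$, form $\lambda_n$ by putting a row of length $n-|\lambda|$ on top of $\lambda(\mathbf 1)$. Let $V(\lambda_n)$ be the $\circ$-product of the objects $V^{\boxtimes|\lambda_n(V)|}\otimes\chi^{\lambda_n(V)}$. These are the sequences of simple objects that the Deligne category interpolates.

**Corollary 7.** *The class $[V(\lambda_n)]$ is given by a noncommutative integer polynomial in the $X_k^{\varepsilon_V}(V)$ that does not depend on $n$.*

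*Proof.* Expand each $\chi^{\lambda_n(V)}$ by (F1). Only the first row of the determinant for $V=\mathbf 1$ depends on $n$, and its entries are $\eta_{n-|\lambda|+j}$ with $j\ge0$. So $[V(\lambda_n)]$ is a fixed integer combination of coefficients of degree at most $|\lambda|$ in series of the form (P4).

The factorization in Lemma 3 does not involve $n$. In degrees at most $|\lambda|\le n$, formula (P3) has the same form for every $n$. Hence each of these coefficients is a fixed polynomial in the generators. ∎
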